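\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\BB}{\mathcal{B}}

\begin{document}

\title[Conditional almost greedy sets of exponentials]{Conditional almost greedy subsystems of the trigonometric system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $2<p<\infty$ there is a set $E$ of positive integers such that the exponentials with frequencies in $E$ form a conditional almost greedy basis of their closed span in $L_p$. Thus the Fourier series of every $L_p$-function with spectrum in $E$ converges in norm when its terms are arranged by decreasing size, although $E$ is not a $\Lambda(p)$-set. Under an equivalent translation invariant norm this basis has Property~(A), that is, it is $1$-almost greedy. It also follows that Pisier's characterization of Sidon sets by proportional subsets has no analogue for $\Lambda(p)$-sets.
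\end{abstract}

\maketitle

\section{Introduction and background}

\noindent Let $\XX$ be a complex Banach space with a semi-normalized Schauder basis $\BB=(\xx_k)$ and coordinate functionals $(\xx_k^*)$. For a finite set of indices $A$ put
\[
P_A(f)=\sum_{k\in A}\xx_k^*(f)\,\xx_k .
\]
We call $A$ a \textit{greedy set} of $f$ if $|\xx_k^*(f)|\ge|\xx_l^*(f)|$ for all $k\in A$ and $l\notin A$. A \textit{sign} will be any complex number of modulus one.

The basis is \textit{quasi-greedy} \cite{KT} if $\|P_A(f)\|\le C\|f\|$ for some constant $C$, all $f\in\XX$, and all greedy sets $A$ of $f$. By a theorem of Wojtaszczyk \cite{Wo}, this happens exactly when the expansion of each $f$ converges to $f$ after its terms are sorted by decreasing size of the coefficients. The basis is \textit{$C$-almost greedy} \cite{DKKT} if
\[
\|f-P_A(f)\|\le C\|f-P_B(f)\|
\]
whenever $A$ is a greedy set of $f$ and $|B|=|A|$. A basis is almost greedy if and only if it is quasi-greedy and \textit{democratic}, the latter meaning that $\|\sum_{k\in A}\xx_k\|$ is determined by $|A|$ up to a constant factor \cite[Theorem 3.3]{DKKT}. None of these properties implies unconditionality, which is the boundedness of the parameters
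\[
\kk_m=\sup_{|A|\le m}\|P_A\|,\qquad m\in\NN.
\]

The case $C=1$ is governed by a symmetry condition from \cite{AW}. The basis has \textit{Property (A)} if
\begin{equation}\label{eq:A}
\Big\|g+\sum_{k\in A}\varepsilon_k\xx_k\Big\|=\Big\|g+\sum_{k\in B}\varepsilon'_k\xx_k\Big\|
\end{equation}
for every finitely supported $g$ with coefficients bounded by $1$, all finite sets $A$, $B$ of equal size that miss the support of $g$, and all signs $\varepsilon_k$, $\varepsilon_k'$.

\begin{theorem}[Albiac and Ansorena {\cite[Theorem 2.3]{AA}}]\label{thm:AA}
Property (A) is necessary and sufficient for a basis to be $1$-almost greedy.
\end{theorem}

Whether such a basis can be conditional was open for years. It can, as a consequence of the next result. Let $\varphi(m)$ be the supremum of $\|\sum_{k\in A}\varepsilon_k\xx_k\|$ over $|A|\le m$ and all signs, and define $\varphi^*(m)$ in the same way from $(\xx_k^*)$. The basis is \textit{bidemocratic} if $\sup_m\varphi(m)\varphi^*(m)/m<\infty$.

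\begin{theorem}[Albiac, Ansorena, Berasategui and Bern\'a {\cite[Theorem 3.4]{AABB}}]\label{thm:renorm}
Let $\BB$ be a bidemocratic quasi-greedy basis of $\XX$. Suppose that there is $r\in\NN$ with $\varphi(rm)\ge2\varphi(m)$ for all $m$. Then $\BB$ has Property (A) for some equivalent norm on $\XX$.
\end{theorem}

Marcos and Ansorena \cite{MA} have since removed the assumption on $\varphi$.

This paper deals with the relation between greediness and unconditionality for Fourier series. Let $\TT=\RR/\ZZ$ and $e_k(t)=e^{2\pi ikt}$. Given $E\subset\NN$ and $1<p<\infty$, let $L_p^E$ be the closed span of $\BB_E=(e_k)_{k\in E}$ in $L_p(\TT)$. By the theorem of M.~Riesz, $\BB_E$ in its natural order is a Schauder basis of $L_p^E$. For $p>2$, $E$ is a \textit{$\Lambda(p)$-set} \cite{Ru} if
\[
\|f\|_p\le C\|f\|_2,\qquad f\in L_p^E,
\]
and the best such $C$ is the \textit{$\Lambda(p)$-constant} of $E$. By Khintchine's inequality, $\BB_E$ is unconditional in $L_p$ if and only if $E$ is a $\Lambda(p)$-set. In that case $\BB_E$ is equivalent to an orthonormal basis, and the greedy algorithm converges for a trivial reason. We ask whether it can converge for any other set $E$.

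The known results point to a negative answer. The full trigonometric system is quasi-greedy in $L_p$ only for $p=2$ (see \cite{Te,CF,Wo}). Nielsen \cite{Ni2} proved that it is quasi-greedy in a weighted space $L_p(\TT;w)$ only when $p=2$ and it is a Riesz basis. At the endpoint $p=\infty$, the unconditional sets of exponentials are the Sidon sets, and the following holds.

\begin{theorem}[Pisier \cite{Pi1,Pi2}]\label{thm:Pisier}
For $E\subset\ZZ$ the following are equivalent:
\begin{enumerate}
\item[(i)] $E$ is a Sidon set.
\item[(ii)] There is $c>0$ such that, for every finite $A\subset E$, the average of $\|\sum_{k\in A}\pm e_k\|_\infty$ over all choices of $\pm$ is at least $c|A|$.
\item[(iii)] There are $c,C>0$ such that every finite $A\subset E$ has a subset of size at least $c|A|$ whose Sidon constant is at most $C$.
\end{enumerate}
\end{theorem}

For a quasi-greedy basis, changing the signs in $\sum_{k\in A}\varepsilon_k\xx_k$ changes its norm by at most a constant factor (see \cite{Wo}). So Theorem~\ref{thm:Pisier} shows that, in the uniform norm, every quasi-greedy set of exponentials is unconditional.

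There are uniformly bounded orthonormal systems that are conditional almost greedy bases of $L_p$ (see \cite{Ni1,DST}). They are produced, like the bases in \cite{Wo}, by taking linear combinations of the vectors of another basis. With exponentials we may only choose a subset, and we know of no earlier conditional quasi-greedy example for any $p$. We show that such subsets exist in the whole range $2<p<\infty$, and that their almost greedy constant can be brought down to $1$ without losing translation invariance.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $2<p<\infty$. There is $E\subset\NN$ such that $\BB_E$ is a conditional almost greedy basis of $L_p^E$. More precisely, there are $C,\alpha>0$ such that:
\begin{enumerate}
\item[(i)] $\|P_A(f)\|_p\le C\|f\|_p$ for every $f\in L_p^E$ and every greedy set $A$ of $f$.
\item[(ii)] $|A|^{1/2}\le\|\sum_{k\in A}\varepsilon_ke_k\|_p\le C|A|^{1/2}$ for every finite $A\subset E$ and all signs $\varepsilon_k$.
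\item[(iii)] $\kk_m\ge C^{-1}(\log m)^\alpha$ for all $m\ge2$. In particular, $E$ is not a $\Lambda(p)$-set.
\item[(iv)] $\BB_E$ is $1$-almost greedy for an equivalent translation invariant norm on $L_p^E$.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Theorem}

\noindent Fix $2<p<\infty$ and let $p'$ be the conjugate exponent. The constants implied by $\lesssim$ and $\approx$ depend only on $p$. Compact groups, including $\ZZ_N=\ZZ/N\ZZ$, carry their Haar probability measure, while $\ell_q$-norms refer to counting measure.

The set $E$ will be a union of translates of the following finite sets.

\begin{proposition}\label{prop:blocks}
There are $s\in(1,2)$, $\alpha>0$ and an integer $N_0\ge2$, depending only on $p$, with this property. For every $n\in\NN$ there is a set of integers $E_n=\{\nu_1<\dots<\nu_d\}$, with $d\le N_0^n$, such that:
\begin{enumerate}
\item[(i)] For all $a\in\CC^d$,
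\[
\Big\|\sum_{j=1}^da_je_{\nu_j}\Big\|_p\lesssim\|a\|_2+\Big(\sum_{j=1}^dj^{s/2-1}|a_j|^s\Big)^{1/s}.
\]
\item[(ii)] There is $a\in\CC^d\setminus\{0\}$ with
$\|\sum_{j=1}^da_je_{\nu_j}\|_p\gtrsim n^{\alpha}\|a\|_2$.
\end{enumerate}
\end{proposition}

Part (i) will let us compare greedy sums with ordinary partial sums, as is done for the first conditional quasi-greedy basis in \cite{KT}. For this it is essential that the frequencies appear in increasing order.

To prove the proposition we first find a sharp weighted inequality on $\TT^n$ whose extremal function is spread over about $\sqrt n$ different scales. We then turn the weights into cardinalities, replacing each character of $\TT^n$ with a random set of characters of $\ZZ_N\times\TT^n$. Finally we return to the circle. The first step starts from a two-point inequality.

\begin{lemma}\label{lem:two}
There are $s\in(p',2)$, $\theta\in(0,1)$ and $c_0,c_1>0$ such that $\|c_0+c_1e_1\|_p=1$,
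\begin{equation}\label{eq:two}
\|b_0+b_1e_1\|_p^s\le(1-\theta)\Big|\frac{b_0}{c_0}\Big|^s+\theta\Big|\frac{b_1}{c_1}\Big|^s,\qquad b_0,b_1\in\CC,
\end{equation}
and
\[
\beta:=\frac{c_1(1-\theta)}{c_0\,\theta}>1.
\]
\end{lemma}

\begin{proof}
Put $\Phi(x,y)=\|x+ye_1\|_p$. Then $\Phi(x,y)=\Phi(|x|,|y|)=\Phi(y,x)$. Since $|1+e_1|$ is not constant, $\Phi(1,1)>\|1+e_1\|_2=\sqrt2$. Hence we can choose $s\in(p',2)$ and $\lambda>1$ with $\Phi(1,1)>(\lambda+1)^{1/s}$. Let $\Gamma$ be the maximum of
\[
\frac{\Phi(x,y)}{(\lambda x^s+y^s)^{1/s}},\qquad x,y\ge0,\quad(x,y)\ne(0,0).
\]
This quotient exceeds $1$ at $(1,1)$ and is at most $1$ on the axes. So the maximum is attained at a point $(c_0,c_1)$ with positive coordinates, which we normalize by $\Phi(c_0,c_1)=1$. Set $\theta=\Gamma^sc_1^s$. Then $1-\theta=\Gamma^s\lambda c_0^s$, and \eqref{eq:two} is the definition of $\Gamma$. Moreover, $\beta=\lambda(c_0/c_1)^{s-1}$.

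Suppose that $\beta=1$. On $\RR^2$, $\Phi$ is a smooth and strictly convex norm. By maximality, its gradient at $(c_0,c_1)$ is proportional to $(\lambda c_0^{s-1},c_1^{s-1})$, hence to $(1,1)$. Thus $(c_0,c_1)$ minimizes $\Phi$ on the line $x+y=c_0+c_1$. The minimizer is unique and $\Phi$ is symmetric, so $c_0=c_1$. But then $\beta=\lambda>1$, a contradiction.

Therefore $\beta\ne1$. If $\beta<1$, we interchange $c_0$ with $c_1$ and $\theta$ with $1-\theta$. This inverts $\beta$ and, by the symmetry of $\Phi$, preserves the other two assertions.
\end{proof}

The numbers $s$, $\theta$, $c_0$, $c_1$, $\beta$ are now fixed. For $n\in\NN$, $S\subset\{1,\dots,n\}$ and $y\in\TT^n$ write
\[
w_S(y)=\prod_{i\in S}e_1(y_i),\qquad c_S=c_0^{\,n-|S|}c_1^{|S|},\qquad\mu_S=(1-\theta)^{n-|S|}\theta^{|S|}.
\]
Note that $\sum_S\mu_S=1$. We tensorize \eqref{eq:two} in the manner of Bonami \cite{Bon} and Beckner \cite{Be}.

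\begin{lemma}\label{lem:tensor}
We have $\|\sum_Sc_Sw_S\|_{L_p(\TT^n)}=1$ and, for all scalars $b_S$,
\[
\Big\|\sum_Sb_Sw_S\Big\|_{L_p(\TT^n)}^s\le\sum_S\mu_Sc_S^{-s}|b_S|^s .
\]
\end{lemma}

\begin{proof}
The identity holds because $\sum_Sc_Sw_S(y)=\prod_i(c_0+c_1e_1(y_i))$. Write $f=\sum_Sb_Sw_S$ as $g+h\,e_1(y_n)$, where $g$ and $h$ do not depend on $y_n$. We use \eqref{eq:two} in the variable $y_n$ and then the triangle inequality in $L_{p/s}(\TT^{n-1})$:
\begin{align*}
\|f\|_p^s&\le\big\|(1-\theta)c_0^{-s}|g|^s+\theta c_1^{-s}|h|^s\big\|_{p/s}\\
&\le(1-\theta)c_0^{-s}\|g\|_p^s+\theta c_1^{-s}\|h\|_p^s .
\end{align*}
The inequality follows by induction on $n$.
\end{proof}

Bourgain \cite{Bo} proved that a typical subset of $\ZZ_N$ of size $N^{2/p}$ has bounded $\Lambda(p)$-constant. We need slightly larger random sets. For these, the $\Lambda(p)$-inequality fails, but only on account of a few high peaks. To see this we use the following theorem of Talagrand, which underlies his proof of Bourgain's result. A Banach space is \textit{$2$-convex with constant $\tau>0$} if $\|(u+v)/2\|\le1-\tau\|u-v\|^2$ for all $u,v$ in its unit ball.

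\begin{theorem}[Talagrand \cite{Ta1}; see {\cite[Theorem 19.3.1]{Ta2}}]\label{thm:Tal}
Given $\tau>0$ and $0<\eta\le1$ there is $K=K(\tau,\eta)$ with the following property. Let $v_1,\dots,v_N$, $N\ge2$, lie in the unit ball of a real Banach space whose dual is $2$-convex with constant $\tau$. Let $D\ge K\log N$ and $0<\delta\le(eDN^{\eta})^{-1}$. If $I$ is the random set that contains each index independently with probability $\delta$, then
\[
\mathbb E\,\sup\Big\{\sum_{k\in I}v^*(v_k)^2\colon\|v^*\|\le1,\ \sum_{k=1}^Nv^*(v_k)^2\le D\Big\}\le K .
\]
\end{theorem}

We denote the characters of $\ZZ_N$ by $\chi_k(x)=e_k(x/N)$, $0\le k<N$.

\begin{lemma}\label{lem:random}
There is $\eta=\eta(p)>0$ such that the following holds when $N$ is large enough in terms of $p$. Let $(M_S)$ be a finite family of real numbers with
\begin{equation}\label{eq:sizes}
\min_SM_S\ge N^{2/p-\eta},\qquad\sum_SM_S\le N^{2/p+\eta}.
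\end{equation}
Then there are pairwise disjoint sets $I_S\subset\{0,\dots,N-1\}$, with union $I$ and $M_S/2\le|I_S|\le2M_S$, that have this property. For each $a\in\CC^I$ there is $\Omega\subset\ZZ_N$ such that the functions $u_S=\sum_{k\in I_S}a_k\chi_k$ satisfy
\begin{equation}\label{eq:bulk}
\frac1N\sum_{x\notin\Omega}\Big|\sum_S\zeta_Su_S(x)\Big|^p\lesssim\|a\|_2^p\qquad\text{for all signs }\zeta_S,
\end{equation}
and
\begin{equation}\label{eq:peaks}
\|u_S\|_{\ell_p(\Omega)}^s\le(2M_S)^{s-1}\sum_{k\in I_S}|a_k|^s\qquad\text{for all }S.
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa=1/(8p)$, $\eta=\kappa\min\{1,(p-2)/3\}$, and
\[
H=N^{1/p-\kappa},\qquad D=H^{p-2},\qquad L=\lceil N^{4\kappa}\rceil,\qquad\delta=\frac1N\sum_SM_S .
\]
Then $D$ is a positive power of $N$, and $\delta D\le N^{\eta-\kappa(p-2)}\le N^{-2\eta}$. In particular $\delta<1$. Independently for each $k\in\{0,\dots,N-1\}$, give $k$ the label $S$ with probability $M_S/N$, and no label with probability $1-\delta$. Let $I_S$ be the set of points with label $S$.

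\smallskip
\textit{Choice of the sets.} Regard $L_p(\ZZ_N)$ as a real space. Its dual $L_{p'}(\ZZ_N)$ is $2$-convex with a constant that depends only on $p$. A function $F$ acts on it by $g\mapsto\operatorname{Re}\int g\overline F$, which takes the value $\operatorname{Re}\widehat F(k)$ at $\chi_k$. For large $N$, Theorem~\ref{thm:Tal} applies to the vectors $\chi_k$ with our $D$, $\delta$ and $\eta$. By Markov's inequality, the supremum in that theorem is at most $2K$ with probability at least $1/2$. We apply this bound to suitable multiples of $F$ and $iF$ and use Parseval's identity to get
\begin{equation}\label{eq:dual}
\sum_{k\in I}|\widehat F(k)|^2\le4K\max\big\{\|F\|_{p'}^2,\;D^{-1}\|F\|_2^2\big\},\qquad F\colon\ZZ_N\to\CC .
\end{equation}

Next let $Q_S=\sum_{k\in I_S}\chi_k$. For fixed $S$ and $x$, the variable $Q_S(x)-M_S\mathbf 1_{\{0\}}(x)$ is a sum of independent centered variables of modulus at most $1$, whose variances add up to at most $M_S$. By Bernstein's inequality for its real and imaginary parts, its modulus exceeds $M_S/L$ with probability at most
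\[
4\exp\Big(-\frac{M_S}{10L^2}\Big)\le4\exp\Big(-\frac{N^{1/(2p)}}{40}\Big).
\]
By \eqref{eq:sizes} there are at most $N^{1+2\eta}$ pairs $(S,x)$. So for large $N$ we can fix a labelling for which \eqref{eq:dual} holds and
\begin{equation}\label{eq:kernel}
|Q_S(x)-M_S\mathbf 1_{\{0\}}(x)|\le M_S/L\qquad\text{for all $S$ and $x$.}
\end{equation}
Taking $x=0$ gives $M_S/2\le|I_S|\le2M_S$.

\smallskip
\textit{The peaks.} Let $W\subset\ZZ_N$ with $|W|\le L$, and consider the operator
\[
T\colon\ell_2(I_S)\to\ell_2(W),\qquad(a_k)_{k\in I_S}\mapsto u_S|_W .
\]
The matrix of $TT^*$ is $(Q_S(x-x'))_{x,x'\in W}$. By \eqref{eq:kernel}, it differs from $M_S\operatorname{Id}$ by a matrix of norm at most $M_S$. Hence $\|T\|\le(2M_S)^{1/2}$. Also, $T$ is a contraction from $\ell_1$ to $\ell_\infty$. Since the conjugate exponent $s'$ of $s$ satisfies $2<s'<p$, the Riesz--Thorin theorem gives
\begin{equation}\label{eq:RT}
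\|u_S\|_{\ell_p(W)}\le\|u_S\|_{\ell_{s'}(W)}\le(2M_S)^{1/s'}\Big(\sum_{k\in I_S}|a_k|^s\Big)^{1/s}.
\end{equation}

By homogeneity we may assume that $\|a\|_2=1$. Define
\[
\Omega=\Big\{x\in\ZZ_N\colon\sum_S|u_S(x)|>H\Big\}.
\]
We bound $|\Omega|$ by the large values argument of Hal\'asz and Montgomery. If $\Omega$ contained a set $W$ with $|W|=L$, then
\[
L^{1/2}H\le\sum_S\|u_S\|_{\ell_2(W)}\le\sum_S(2M_S)^{1/2}\Big(\sum_{k\in I_S}|a_k|^2\Big)^{1/2}\le\Big(2\sum_SM_S\Big)^{1/2}.
\]
This would give $N^{4\kappa}\le L\le2N^{2\kappa+\eta}\le2N^{3\kappa}$, which is false for large $N$. So $|\Omega|<L$, and \eqref{eq:peaks} is \eqref{eq:RT} with $W=\Omega$.

\smallskip
\textit{Away from the peaks.} Fix signs $\zeta_S$ and put $g=\sum_S\zeta_Su_S$. This function has spectrum in $I$, and $\|g\|_2=1$ because the sets $I_S$ are disjoint. Besides, $|g|\le H$ outside $\Omega$. Let
\[
V=\int_{\ZZ_N\setminus\Omega}|g|^p,\qquad F=|g|^{p-2}g\,\mathbf 1_{\ZZ_N\setminus\Omega}.
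\]
Then $\|F\|_{p'}=V^{1/p'}$ and $\|F\|_2^2\le H^{p-2}V=DV$. By \eqref{eq:dual},
\[
V=\int g\overline F\le\Big(\sum_{k\in I}|\widehat F(k)|^2\Big)^{1/2}\le2K^{1/2}\max\{V^{1/p'},V^{1/2}\}.
\]
Both exponents are smaller than $1$, so $V\lesssim1$. This is \eqref{eq:bulk}.
\end{proof}

The last lemma is a standard transference to the circle, arranged so that the frequencies are ordered according to $|S|$.

\begin{lemma}\label{lem:transfer}
Let $N$ be odd and $I\subset\{0,\dots,N-1\}$, and let a set $S(k)\subset\{1,\dots,n\}$ be given for each $k\in I$. There is a one-to-one map $\nu\colon I\to\ZZ$ such that $\nu(k)<\nu(l)$ whenever $|S(k)|<|S(l)|$, and
\[
\Big\|\sum_{k\in I}a_ke_{\nu(k)}\Big\|_{L_p(\TT)}\approx\Big\|\sum_{k\in I}a_k\,\chi_k\otimes w_{S(k)}\Big\|_{L_p(\ZZ_N\times\TT^n)},\qquad a\in\CC^I .
\]
\end{lemma}

\begin{proof}
By the Marcinkiewicz--Zygmund sampling theorem \cite[Chapter X, \S7]{Zy}, the norm in $L_p(\TT)$ of a polynomial with spectrum in $\{0,\dots,N-1\}$ is equivalent to the norm in $L_p(\ZZ_N)$ of its values at the points $x/N$. Applying this for each $y\in\TT^n$, we see that the right-hand side is equivalent to
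\[
\rho(a)=\Big\|\sum_{k\in I}a_k\,e_k\otimes w_{S(k)}\Big\|_{L_p(\TT^{n+1})}.
\]
For $R\in\NN$ let $\sigma_R$ be the image of Haar measure on $\TT$ under
\[
t\mapsto\big(t,\,(R+R^{n+1})t,\,(R^2+R^{n+1})t,\dots,(R^n+R^{n+1})t\big)\in\TT^{n+1}.
\]
If $(m_0,\dots,m_n)\in\ZZ^{n+1}\setminus\{0\}$, then $m_0+\sum_{i=1}^nm_i(R^i+R^{n+1})$ is a nonzero polynomial in $R$. So the corresponding Fourier coefficient of $\sigma_R$ vanishes for large $R$. Hence $\sigma_R$ converges weakly to Haar measure as $R\to\infty$. Setting
\[
\nu_R(k)=k+\sum_{i\in S(k)}R^i+|S(k)|R^{n+1},
\]
we infer that $\rho_R(a):=\|\sum_ka_ke_{\nu_R(k)}\|_p$ tends to $\rho(a)$ for each $a$. These seminorms are $1$-Lipschitz on the finite-dimensional space $\ell_1(I)$, so the convergence is uniform on its unit sphere. As $\rho$ is a norm, $\rho/2\le\rho_R\le2\rho$ for large $R$.

Finally, for $k\ne l$ the polynomial $\nu_R(l)-\nu_R(k)$ has constant term $l-k\ne0$, degree at most $n+1$, and coefficient $|S(l)|-|S(k)|$ at $R^{n+1}$. So $\nu=\nu_R$ has all the required properties when $R$ is large.
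\end{proof}

We can now prove Proposition~\ref{prop:blocks} and deduce the Main Theorem from it.

\begin{proof}[Proof of Proposition~\ref{prop:blocks}]
Let $\alpha=\frac12(\frac1s-\frac12)$. Take $N=N_0^n$, where $N_0$ is an odd integer, and put
\[
M_S=n^{2\alpha}N^{2/p}\,\frac{c_S^2}{\mu_S},\qquad S\subset\{1,\dots,n\}.
\]
With $q_0=c_0^2/(1-\theta)$ and $q_1=c_1^2/\theta$ we have
\[
\min_SM_S\ge N^{2/p}\min\{q_0,q_1\}^n,\qquad\sum_SM_S\le N^{2/p}\,2^n(q_0+q_1)^n .
\]
So we can fix $N_0$, depending only on $p$, such that Lemma~\ref{lem:random} applies for every $n\in\NN$. Let $I_S$ and $I$ be the sets it provides, and put $S(k)=S$ for $k\in I_S$. Let $\nu$ be given by Lemma~\ref{lem:transfer} and define $E_n=\nu(I)$. Clearly $|E_n|\le N_0^n$. By Lemma~\ref{lem:transfer} it suffices to estimate the norm in $L_p(\ZZ_N\times\TT^n)$ of
\[
f_a(x,y)=\sum_Su_S(x)w_S(y),\qquad\text{where }u_S=\sum_{k\in I_S}a_k\chi_k,\quad a\in\CC^I .
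\]

\smallskip
(i) Let $\Omega$ be the set associated with $a$ in Lemma~\ref{lem:random}. Using \eqref{eq:bulk} with $\zeta_S=w_S(y)$ and integrating in $y$ yields
\begin{equation}\label{eq:off}
\|f_a\|_{L_p((\ZZ_N\setminus\Omega)\times\TT^n)}\lesssim\|a\|_2 .
\end{equation}
On $\Omega\times\TT^n$ we apply Lemma~\ref{lem:tensor} for each $x$, then the triangle inequality in $\ell_{p/s}(\Omega)$, and then \eqref{eq:peaks}:
\begin{align*}
\|f_a\|_{L_p(\Omega\times\TT^n)}^s
&\le N^{-s/p}\Big\|\sum_S\mu_Sc_S^{-s}|u_S|^s\Big\|_{\ell_{p/s}(\Omega)}\\
&\le N^{-s/p}\sum_S\mu_Sc_S^{-s}\|u_S\|_{\ell_p(\Omega)}^s\\
&\le2\sum_SN^{-s/p}\mu_Sc_S^{-s}M_S^{s-1}\sum_{k\in I_S}|a_k|^s .
\end{align*}
By the definition of $M_S$, $N^{-s/p}c_S^{-s}=n^{\alpha s}(\mu_SM_S)^{-s/2}$. Since $\alpha s=\frac12(1-\frac s2)$, we obtain
\begin{equation}\label{eq:on}
\|f_a\|_{L_p(\Omega\times\TT^n)}^s\le2\sum_S\Big(\frac{\sqrt n\,\mu_S}{M_S}\Big)^{1-s/2}\sum_{k\in I_S}|a_k|^s .
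\end{equation}

The weight in parentheses is a constant multiple of $(\mu_S/c_S)^2$. It therefore equals $\omega_{|S|}$, where
\[
\omega_i=\omega_0\,\beta^{-2i},\qquad0\le i\le n,
\]
for some $\omega_0>0$. The binomial probabilities satisfy $\sum_{|S|=i}\mu_S\lesssim n^{-1/2}$ uniformly in $i$. Hence
\[
\sum_{|S|=i}|I_S|\le2\sum_{|S|=i}M_S=\frac{2\sqrt n}{\omega_i}\sum_{|S|=i}\mu_S\lesssim\frac1{\omega_i}.
\]
Suppose that $\nu(k)$ is the $j$-th smallest element of $E_n$, and let $i=|S(k)|$. Every $l\in I$ with $\nu(l)\le\nu(k)$ has $|S(l)|\le i$. Since $\beta>1$, it follows that
\[
j\le\sum_{|S|\le i}|I_S|\lesssim\sum_{h=0}^i\frac1{\omega_h}\lesssim\frac1{\omega_i}.
\]
Thus the coefficient of $|a_k|^s$ in \eqref{eq:on} is $\lesssim j^{s/2-1}$. Together with \eqref{eq:off}, this proves (i).

\smallskip
(ii) Take $a_k=N^{1/p}c_S/|I_S|$ for $k\in I_S$. Then $u_S(0)=N^{1/p}c_S$. Keeping only the point $x=0$ and using Lemma~\ref{lem:tensor}, we get
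\[
\|f_a\|_p\ge N^{-1/p}\|f_a(0,\cdot)\|_{L_p(\TT^n)}=1 .
\]
On the other hand,
\[
\|a\|_2^2=N^{2/p}\sum_S\frac{c_S^2}{|I_S|}\le2n^{-2\alpha}\sum_S\mu_S=2n^{-2\alpha}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both parts of Proposition~\ref{prop:blocks} are unaffected by translating $E_n$. We may therefore assume that $E_n\subset[2^{r_n},2^{r_n+1})$ for some positive integers $r_1<r_2<\cdots$. Let $E=\bigcup_nE_n$.

We use two classical facts \cite[Chapter XV]{Zy}. First, the Littlewood--Paley inequality and the triangle inequality in $L_{p/2}$ give
\begin{equation}\label{eq:LP}
\Big\|\sum_ng_n\Big\|_p\lesssim\Big(\sum_n\|g_n\|_p^2\Big)^{1/2}
\end{equation}
for finite sums of functions $g_n\in L_p^{E_n}$. Second, let $B\subset E$ be a finite set that meets each $E_n$ in an initial segment of $E_n$. On $L_p^E$, the projection $P_B$ agrees with a Fourier multiplier whose symbol is the indicator function of an interval on each dyadic block. By the Marcinkiewicz multiplier theorem,
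\begin{equation}\label{eq:Marc}
\|P_B(f)\|_p\lesssim\|f\|_p,\qquad f\in L_p^E .
\end{equation}
We also note that
\begin{equation}\label{eq:sum}
\sum_{j=1}^mj^{s/2-1}\le2m^{s/2},\qquad m\in\NN .
\end{equation}

\smallskip
(i) Let $A$ be a greedy set of $f\in L_p^E$. Put $f_n=P_{E_n}(f)$ and $A_n=A\cap E_n$, and let $B_n$ consist of the $|A_n|$ smallest elements of $E_n$. We claim that
\begin{equation}\label{eq:compare}
\|P_{A_n}(f)-P_{B_n}(f)\|_p\lesssim\|f_n\|_2 .
\end{equation}
We may suppose that $m=|A_n|\ge1$. Write $E_n=\{\nu_1<\dots<\nu_d\}$ and $f_n=\sum_ja_je_{\nu_j}$. There are at most $m$ indices $j$ with $\nu_j\in A_n\setminus B_n$, and all of them exceed $m$. By H\"older's inequality,
\[
\sum_{\nu_j\in A_n\setminus B_n}j^{s/2-1}|a_j|^s\le m^{s/2-1}\,m^{1-s/2}\|a\|_2^s=\|a\|_2^s .
\]
Since $A_n$ is a greedy set of $f_n$, we have $|a_j|\le m^{-1/2}\|a\|_2$ whenever $\nu_j\notin A_n$. So, by \eqref{eq:sum},
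\[
\sum_{\nu_j\in B_n\setminus A_n}j^{s/2-1}|a_j|^s\le2\|a\|_2^s .
\]
Now \eqref{eq:compare} follows from Proposition~\ref{prop:blocks}(i). With $B=\bigcup_nB_n$, inequalities \eqref{eq:Marc}, \eqref{eq:LP} and \eqref{eq:compare} give
\[
\|P_A(f)\|_p\le\|P_B(f)\|_p+\|P_A(f)-P_B(f)\|_p\lesssim\|f\|_p+\|f\|_2\lesssim\|f\|_p .
\]

\smallskip
(ii) The lower bound holds because $\|\cdot\|_2\le\|\cdot\|_p$. The weights $j^{s/2-1}$ decrease, so Proposition~\ref{prop:blocks}(i) and \eqref{eq:sum} give
\[
\Big\|\sum_{k\in A\cap E_n}\varepsilon_ke_k\Big\|_p\lesssim|A\cap E_n|^{1/2}.
\]
The upper bound follows from \eqref{eq:LP}. By (i) and (ii), $\BB_E$ is quasi-greedy and democratic, hence almost greedy.

\smallskip
(iii) Let $f=\sum_ja_je_{\nu_j}\in L_p^{E_n}$ be as in Proposition~\ref{prop:blocks}(ii). By Khintchine's inequality, some function $g=\sum_j\pm a_je_{\nu_j}$ satisfies $\|g\|_p\lesssim\|a\|_2$. We have $f=P_A(g)-P_{E_n\setminus A}(g)$ for some $A\subset E_n$. Therefore, if $m\ge N_0^n$,
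\[
n^\alpha\|a\|_2\lesssim\|f\|_p\le2\,\kk_m\|g\|_p\lesssim\kk_m\|a\|_2 .
\]
For $m\ge N_0$ take $n=\lfloor\log m/\log N_0\rfloor$. For smaller $m$ use $\kk_m\ge1$.

\smallskip
(iv) By (ii), $\varphi(m)\approx m^{1/2}$. Since
\[
\sum_{k\in A}|\widehat f(k)|\le|A|^{1/2}\|f\|_2\le|A|^{1/2}\|f\|_p,
\]
we also have $\varphi^*(m)\le m^{1/2}$. So Theorem~\ref{thm:renorm} provides an equivalent norm $\|\cdot\|_0$ on $L_p^E$ for which $\BB_E$ has Property (A). The formula
\[
\|f\|_*=\sup_{t\in\TT}\|f(\cdot+t)\|_0
\]
defines an equivalent translation invariant norm. A translation multiplies each Fourier coefficient by a sign, so it turns a pair of vectors as in \eqref{eq:A} into another such pair. Thus $\BB_E$ has Property (A) for $\|\cdot\|_*$ as well, and Theorem~\ref{thm:AA} finishes the proof.
\end{proof}

Theorem~\ref{thm:main}(ii) shows that, in contrast with Sidon sets, $\Lambda(p)$-sets cannot be recognized by testing on coefficients of constant modulus. The other criterion in Theorem~\ref{thm:Pisier} fails for them too.

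\begin{corollary}\label{cor:prop}
For every $2<p<\infty$ there are a constant $C$ and a set $E\subset\NN$, which is not a $\Lambda(p)$-set, such that every finite $A\subset E$ has a subset of size at least $|A|/2$ whose $\Lambda(p)$-constant is at most $C$.
\end{corollary}

\begin{proof}
Let $E$ be the set constructed above. If $|A\cap E_n|=m\ge1$, let $B_n$ consist of the $\lceil m/2\rceil$ largest elements of $A\cap E_n$. Each $\nu_j\in B_n$ has $j\ge m/2$, so by H\"older's inequality
\[
\sum_{\nu_j\in B_n}j^{s/2-1}|a_j|^s\le(m/2)^{s/2-1}m^{1-s/2}\|a\|_2^s\le2\|a\|_2^s .
\]
By Proposition~\ref{prop:blocks}(i), the $\Lambda(p)$-constant of $B_n$ is $\lesssim1$. By \eqref{eq:LP}, so is that of $\bigcup_nB_n$.
\end{proof}

\begin{remark}
The growth in Theorem~\ref{thm:main}(iii) is of the right type. Suppose that $E$ is any set for which $\BB_E$ is quasi-greedy in $L_p$, $2<p<\infty$. Then the norm of $\sum_{k\in A}\varepsilon_ke_k$ is comparable to its average over the signs, hence to $|A|^{1/2}$. Let $|A|\le m$ and let $(a_j^*)$ be the non-increasing rearrangement of $(|\widehat f(k)|)_{k\in A}$. Summation by parts gives, for a constant $C$ depending on $E$ and $p$,
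\[
\|P_A(f)\|_p\le C\sum_{j\le|A|}a_j^*\,j^{-1/2}\le C(1+\log m)^{1/2}\|f\|_p .
\]
So $\alpha$ cannot exceed $1/2$. We have not determined its best value.
\end{remark}

\begin{remark}
When $p=2r$ is an even integer, the change of norm in Theorem~\ref{thm:main}(iv) cannot be avoided. If $\BB_E$ has Property (A) for $\|\cdot\|_p$, then $\|\sum_{k\in A}\varepsilon_ke_k\|_p^p$ does not depend on the signs. For $\varepsilon_k\equiv1$ it counts the solutions of $k_1+\dots+k_r=l_1+\dots+l_r$ in $A$. Its average over all complex signs counts the solutions in which $(l_i)$ is a permutation of $(k_i)$. So there are no other solutions in $E$, and $E$ is a $\Lambda(p)$-set by \cite{Ru}.
\end{remark}

\begin{remark}
Combined with Theorem~\ref{thm:Pisier}, the Main Theorem shows that, for $2\le p\le\infty$, every quasi-greedy set of exponentials in $L_p$ is unconditional if and only if $p\in\{2,\infty\}$. Our argument rests on the inequality $\|f\|_2\le\|f\|_p$ and does not settle the range $1\le p<2$.
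\end{remark}

\begin{thebibliography}{99}

\bibitem{AA} F. Albiac and J. L. Ansorena, \textit{Characterization of $1$-almost greedy bases}, Rev. Mat. Complut. \textbf{30} (2017), 13--24.

\bibitem{AABB} F. Albiac, J. L. Ansorena, M. Berasategui, and P. M. Bern\'a, \textit{Isometric renormings for greedy bases in Banach spaces, with applications to the Haar system in $L_p[0,1]$, $1<p<\infty$}, arXiv:2603.21733 (2026).

\bibitem{AW} F. Albiac and P. Wojtaszczyk, \textit{Characterization of $1$-greedy bases}, J. Approx. Theory \textbf{138} (2006), 65--86.

\bibitem{Be} W. Beckner, \textit{Inequalities in Fourier analysis}, Ann. of Math. (2) \textbf{102} (1975), 159--182.

\bibitem{Bon} A. Bonami, \textit{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), 335--402.

\bibitem{Bo} J. Bourgain, \textit{Bounded orthogonal systems and the $\Lambda(p)$-set problem}, Acta Math. \textbf{162} (1989), 227--245.

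\bibitem{CF} A. C\'ordoba and P. Fern\'andez, \textit{Convergence and divergence of decreasing rearranged Fourier series}, SIAM J. Math. Anal. \textbf{29} (1998), 1129--1139.

\bibitem{DKKT} S. J. Dilworth, N. J. Kalton, D. Kutzarova, and V. N. Temlyakov, \textit{The thresholding greedy algorithm, greedy bases, and duality}, Constr. Approx. \textbf{19} (2003), 575--597.

\bibitem{DST} S. J. Dilworth, M. Soto-Bajo, and V. N. Temlyakov, \textit{Quasi-greedy bases and Lebesgue-type inequalities}, Studia Math. \textbf{211} (2012), 41--69.

\bibitem{KT} S. V. Konyagin and V. N. Temlyakov, \textit{A remark on greedy approximation in Banach spaces}, East J. Approx. \textbf{5} (1999), 365--379.

\bibitem{MA} A. Marcos and J. L. Ansorena, \textit{Isometrically greedy renormings of bidemocratic unconditional bases of Banach spaces}, arXiv:2611.24359 (2026).

\bibitem{Ni1} M. Nielsen, \textit{An example of an almost greedy uniformly bounded orthonormal basis for $L_p(0,1)$}, J. Approx. Theory \textbf{149} (2007), 188--192.

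\bibitem{Ni2} M. Nielsen, \textit{Trigonometric quasi-greedy bases for $L^p(\mathbb T;w)$}, Rocky Mountain J. Math. \textbf{39} (2009), 1267--1278.

\bibitem{Pi1} G. Pisier, \textit{De nouvelles caract\'erisations des ensembles de Sidon}, Mathematical Analysis and Applications, Part B, Adv. in Math. Suppl. Stud., vol. 7B, Academic Press, New York, 1981, pp. 685--726.

\bibitem{Pi2} G. Pisier, \textit{Arithmetic characterizations of Sidon sets}, Bull. Amer. Math. Soc. (N.S.) \textbf{8} (1983), 87--89.

\bibitem{Ru} W. Rudin, \textit{Trigonometric series with gaps}, J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{Ta1} M. Talagrand, \textit{Sections of smooth convex bodies via majorizing measures}, Acta Math. \textbf{175} (1995), 273--300.

\bibitem{Ta2} M. Talagrand, \textit{Upper and Lower Bounds for Stochastic Processes}, 2nd ed., Springer, Cham, 2021.

\bibitem{Te} V. N. Temlyakov, \textit{Greedy algorithm and $m$-term trigonometric approximation}, Constr. Approx. \textbf{14} (1998), 569--587.

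\bibitem{Wo} P. Wojtaszczyk, \textit{Greedy algorithm for general biorthogonal systems}, J. Approx. Theory \textbf{107} (2000), 293--314.

\bibitem{Zy} A. Zygmund, \textit{Trigonometric Series}, Vols. I and II, 3rd ed., Cambridge University Press, Cambridge, 2002.

\end{thebibliography}

\end{document}
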